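\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\ex}{ex}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\let\phi=\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Maximum number of edge colorings avoiding rainbow cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $k\geq 3$, $r\geq 2$ and sufficiently large $n$, the $n$-vertex graph with the most $r$-edge-colorings without a rainbow $K_k$. This graph is unique. It is the Tur\'an graph $T_{k-1}(n)$ if $r\geq r_0(k)$ and the complete graph $K_n$ otherwise, where $r_0(k)=\lceil(\binom k2-1)^{(k-1)/(k-2)}\rceil$ for $k\leq 14$ and $r_0(k)=\lfloor 3^{(k-1)/3}\rfloor+1$ for $k\geq 15$. When $K_n$ is extremal we find the number of colorings up to a factor $1+o(1)$.

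The extremal graph was known for $k=3$, for $r$ superexponential in $k$, and, by a theorem of H\`an, Hoppen, M\"uller and Schmidt, for $k=4$ and $r\geq 12$. We also solve the more general problem of Hoppen, Lefmann and Nolibos in which every $K_k$ must receive fewer than $\ell$ colors.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 3$ and $r\geq 2$ be integers. An \emph{$r$-coloring} of a graph $G$ is a map $\phi\colon E(G)\to[r]$, and a copy of $K_k$ in $G$ is \emph{rainbow} if $\phi$ is injective on its edges. We write $\rho_{r,k}(G)$ for the number of $r$-colorings of $G$ without a rainbow $K_k$, and $\rho_{r,k}(n)$ for the largest value of $\rho_{r,k}(G)$ among graphs on $n$ vertices. The rainbow Erd\H{o}s-Rothschild problem, which goes back to~\cite{BHS17}, asks for $\rho_{r,k}(n)$ and for the \emph{extremal} graphs, those that attain it.

Let $T_p(n)$ be the balanced complete $p$-partite graph on $n$ vertices and let $t_p(n)$ be its number of edges. By Tur\'an's theorem~\cite{turan}, $T_{k-1}(n)$ is the unique largest $K_k$-free graph on $n$ vertices, so $\ex(n,K_k)=t_{k-1}(n)$. All of its colorings count, which gives
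\begin{equation}\label{eq:turan}
\rho_{r,k}(n)\geq r^{\ex(n,K_k)}.
\end{equation}
Hoppen, Lefmann and Odermann~\cite{HLO} proved that $T_{k-1}(n)$ is the only extremal graph when $r\geq\binom k2^{8k-4}$ and $n$ is large. Hoppen, Lefmann and Nolibos~\cite{HLN} reduced the number of colors needed, for instance to $5434$ for $k=4$ and to $218896$ for $k=5$, but their bound is still superexponential in $k$. For triangles the problem was settled by Balogh and Li~\cite{BL19}, following~\cite{HLOtri}: the extremal graph is $K_n$ for $r=3$ and $T_2(n)$ for $r\geq 4$. The right number of colors for $K_4$ was conjectured by Gupta, Pehova, Powierski and Staden~\cite{GPPS} and established by H\`an, Hoppen, M\"uller and Schmidt.

\begin{theorem}[{\cite[Theorem 1.2]{HHMS}}]\label{thm:K4}
If $r\geq 12$ and $n$ is sufficiently large, then $\rho_{r,4}(n)=r^{\ex(n,K_4)}$ and $T_3(n)$ is the only extremal graph.
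\end{theorem}

The obstruction for $r\leq 11$ is the complete graph, colored with $\binom k2-1=5$ colors. This is the case $p=1$ of a more general construction: split the vertices of $K_n$ into $p$ classes, allow all colors between the classes, and allow a fixed set of $\binom k2-t_p(k)-1$ colors inside them. Cao, Lu and Zhang~\cite[Theorem~1.5]{CLZ} used this construction to bound $\rho_{r,k}(K_n)$ from below. They also showed that $p=1$ gives the correct asymptotics of $\log\rho_{r,k}(K_n)$ when $m\leq r\leq (m-1)^{m/(m-2)}$, where $m=\binom k2$.

Our main result identifies the extremal graph for every clique and every number of colors. Let
\[
r_0(k)=\begin{cases}
\Big\lceil \big(\binom k2-1\big)^{\frac{k-1}{k-2}}\Big\rceil & \text{if } 3\leq k\leq 14,\\[1ex]
\big\lfloor 3^{\frac{k-1}{3}}\big\rfloor+1 & \text{if } k\geq 15.
\end{cases}
\]
For $k=3,\dots,16$ its values are $4$, $12$, $19$, $28$, $37$, $47$, $59$, $71$, $85$, $99$, $115$, $131$, $169$ and $244$.

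\begin{theorem}\label{thm:main}
For all $k\geq 3$ and $r\geq 2$ there is $n_0$ such that, for $n>n_0$, exactly one graph on $n$ vertices attains $\rho_{r,k}(n)$. This graph is $T_{k-1}(n)$ if $r\geq r_0(k)$, and it is $K_n$ if $r<r_0(k)$.
\end{theorem}

Thus the formula suggested by triangles and by Theorem~\ref{thm:K4} is correct up to $k=14$ and no further. From $k=15$ on, the last competitor of the Tur\'an graph is the construction with $k-4$ classes and three colors inside them, and the threshold grows exponentially.

We work in the more general setting of~\cite{HLN}. For $2\leq\ell\leq\binom k2$, let $\rho_{r,k,\ell}(G)$ count the $r$-colorings of $G$ in which every copy of $K_k$ has fewer than $\ell$ colors, and let $\rho_{r,k,\ell}(n)$ be the corresponding maximum. The rainbow problem is the case $\ell=\binom k2$. The construction above may now use
\[
s_p=\ell-1-t_p(k)
\]
colors inside its $p$ classes, provided this number is positive. Define
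\begin{equation}\label{eq:R}
R(k,\ell)=\max\Big\{s_p^{\frac{k-1}{k-1-p}}\colon 1\leq p\leq k-2,\ s_p\geq 1\Big\}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $k\geq 3$, $2\leq \ell\leq\binom k2$ and $r\geq 2$. If $n$ is sufficiently large, then exactly one graph $G$ on $n$ vertices attains $\rho_{r,k,\ell}(n)$.
\begin{enumerate}
\item If $r>R(k,\ell)$, then $G=T_{k-1}(n)$.
\item If $r<R(k,\ell)$, then $G=K_n$.
\item If $r=R(k,\ell)$, then $G=K_n$ when some $p$ attaining the maximum in~\eqref{eq:R} satisfies $p^2>s_p$, and $G=T_{k-1}(n)$ otherwise.
\end{enumerate}
\end{theorem}

For $r<\ell$ every coloring counts and the maximum is $r^{\binom n2}$. For $r\geq \ell$ put
\begin{equation}\label{eq:lambda}
\lambda=\min_{p\in[k-1]}\ \frac1p\log\frac{r}{\max\{s_p,1\}},
\end{equation}
and let $P$ be the set of all $p$ attaining this minimum. For $p\in P\setminus\{k-1\}$ let
\[
Z_p(n)=\frac1{p!}\binom r{s_p}\sum_{n_1+\dots+n_p=n}\binom{n}{n_1,\dots,n_p}\,r^{\sum_{i<j}n_in_j}\,s_p^{\sum_i\binom{n_i}2}.
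\]

\begin{theorem}\label{thm:count}
Suppose that $r\geq\ell$ and that the extremal graph in Theorem~\ref{thm:general} is $K_n$. Then
\[
\rho_{r,k,\ell}(n)=(1+o(1))\sum_{p\in P\setminus\{k-1\}}Z_p(n).
\]
For almost all of the colorings counted by $\rho_{r,k,\ell}(K_n)$ there is a partition of the vertices into $p\in P\setminus\{k-1\}$ classes such that at most $s_p$ colors in total appear inside the classes.
\end{theorem}

For example, $\rho_{r,4}(n)=(1+o(1))\binom r5 5^{\binom n2}$ in the range $6\leq r\leq 11$ left by Theorem~\ref{thm:K4}.

The proof consists of a stability result (Section~\ref{sec:stability}) and an exact count (Section~\ref{sec:exact}); the evaluation of~\eqref{eq:R} in the rainbow case is in Section~\ref{sec:rainbow}. As in~\cite{BL19,HHMS}, we replace colorings by lists of colors and study the product of the list sizes. We build a clique one vertex at a time from a degree condition and then choose its colors greedily. This idea comes from the work of Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} on the \emph{sum} of the list sizes. The main new ingredient is Lemma~\ref{lem:key}, which shows that for the product this procedure loses nothing, whatever the values of $k$, $\ell$ and $r$. The exact step follows the scheme of Alon, Balogh, Keevash and Sudakov~\cite{ABKS} of deleting one or two vertices. On the way we verify a version of the extension property used in~\cite{PS,GPPS}.

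\subsection*{The Erd\H{o}s-Rothschild problem and related work}
The original question of Erd\H{o}s and Rothschild~\cite{Erd74} forbids monochromatic cliques. There the Tur\'an graph is extremal for two and three colors but not for more~\cite{yuster,ABKS}, and only a few cases with more colors have been solved, see~\cite{PS}. Other color patterns were introduced by Balogh~\cite{Bal06} and by Benevides, Hoppen and Sampaio~\cite{BHS17}. Gupta, Pehova, Powierski and Staden~\cite{GPPS} treated two-colored triangles and improperly colored cliques for all numbers of colors. They suggested~\cite[Section~1.2]{GPPS} that, for every family of patterns, a single threshold in $r$ decides whether the Tur\'an graph is optimal. Theorem~\ref{thm:general} confirms this for the family of all patterns of $K_k$ with at least $\ell$ colors.

For $k=\ell=r=3$, Theorem~\ref{thm:count} is the count of Gallai colorings due to Balogh and Li~\cite{BL19} and to Bastos, Benevides and Han~\cite{BBH}. For larger cliques it shows that the lower bound of Cao, Lu and Zhang~\cite{CLZ} on the growth rate of $\rho_{r,k}(K_n)$ is tight whenever $\binom k2\leq r<r_0(k)$.

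\section{Notation and Tools}\label{sec:tools}

If $2\leq r<\ell$, then $r\leq s_1<R(k,\ell)$ and $K_n$ is clearly the only extremal graph. So in Sections~\ref{sec:tools}--\ref{sec:exact} we fix $k\geq 3$, $2\leq\ell\leq\binom k2$ and $r\geq\ell$, and all constants may depend on them. An $r$-coloring is \emph{valid} if every $K_k$ has fewer than $\ell$ colors, and we abbreviate $\rho=\rho_{r,k,\ell}$. Logarithms are natural.

Since $s_p\leq\ell-1<r$, the number $\lambda$ in~\eqref{eq:lambda} is positive. We set
\[
b=\binom k2-\ell,\qquad \alpha=\log r-\lambda,\qquad \sigma(x)=r\e^{-\lambda x}.
\]
The definition of $\lambda$ says that
\begin{equation}\label{eq:sigma}
\sigma(p)\geq\max\{s_p,1\}\quad\text{for all }p\in[k-1],\text{ with equality if and only if }p\in P.
\end{equation}
As $\sigma$ is strictly decreasing, every $p\in P\setminus\{k-1\}$ has $s_p\geq2$.

\subsection{Templates and frames}
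A \emph{list} is a possibly empty set $A\subseteq[r]$. We put $\|A\|=\max\{|A|,1\}$ and define the \emph{cost} $d(A)\geq 0$ by $\sigma(d(A))=\|A\|$. Equivalently,
\begin{equation}\label{eq:cost}
\log\|A\|=\alpha+\lambda(1-d(A)).
\end{equation}
The only list of cost $0$ is $[r]$, and $d(\emptyset)\geq k-1$ by~\eqref{eq:sigma}. We shall often use that costs take only finitely many values.

\begin{definition}[Template]
A \emph{template} $L$ on a vertex set $V$ assigns a list $L(e)$ to every pair $e\in\binom V2$. Its \emph{weight} is $w(L)=\sum_e\log\|L(e)\|$. A set of $k$ vertices is \emph{bad} if one can pick a color from each of its $\binom k2$ lists so that at least $\ell$ different colors occur. The template is \emph{valid} if it has no bad set.
\end{definition}

A set containing a pair with empty list is never bad. We use the conventions $L(vv)=\emptyset$ and $d(uv)=d(L(uv))$. A coloring $\phi$ of a graph on $V$ \emph{violates} $L$ on an edge $e$ if $\phi(e)\notin L(e)$. Given a partition of $V$, a pair is \emph{inner} if it lies in one class and \emph{crossing} otherwise.

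\begin{definition}[Frame and standard coloring]
A \emph{frame} $\F=(V_1,\dots,V_p;S)$ consists of a partition of $V$ into $p\in P$ possibly empty classes and a list $S$, where $|S|=s_p$ if $p\leq k-2$ and $S=\emptyset$ if $p=k-1$. It is \emph{balanced} if the class sizes differ by at most one. The template $L_\F$ assigns $S$ to inner pairs and $[r]$ to crossing pairs. A coloring of a graph on $V$ is \emph{standard} if, for some frame $\F$, it violates $L_\F$ on no edge.
\end{definition}

In every frame $d(S)=p$, and every nonempty list of $L_\F$ has at least two colors. If $\F$ is balanced and $|V|=n$, then $w(L_\F)=\alpha n^2/2+O(n)$ by~\eqref{eq:cost}. The template $L_\F$ is valid. Indeed, for $p\leq k-2$ a $k$-set has at most $t_p(k)$ crossing pairs and so receives at most $t_p(k)+s_p=\ell-1$ colors, while for $p=k-1$ every $k$-set contains a pair with empty list. Hence standard colorings are valid.

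\subsection{From colorings to templates}
The next lemma is standard, see for instance~\cite{HLN}.

\begin{lemma}\label{lem:embed}
Let $0<\beta\leq1/2$, let $W_1,\dots,W_m$ be disjoint nonempty vertex sets in a colored graph, and let $c_{ij}$, $i<j$, be colors. Suppose that for all $i<j$ and all $X\subseteq W_i$, $Y\subseteq W_j$ with $|X|\geq\beta^m|W_i|$ and $|Y|\geq\beta^m|W_j|$, at least $\beta|X||Y|$ edges between $X$ and $Y$ have color $c_{ij}$. Then there are vertices $x_i\in W_i$ such that $x_ix_j$ is an edge of color $c_{ij}$ for all $i<j$.
\end{lemma}

\begin{proof}
For each $i<m$, fewer than $\beta^m|W_m|$ vertices of $W_m$ have fewer than $\beta|W_i|$ neighbors in $W_i$ in color $c_{im}$. As $(m-1)\beta^m<1$, some $x_m\in W_m$ has at least $\beta|W_i|$ such neighbors for every $i<m$. Apply induction to these neighborhoods.
\end{proof}

A pair of disjoint vertex sets $(W,W')$ is \emph{$\eps$-regular} in a color if the density of this color between $X$ and $Y$ is within $\eps$ of its density between $W$ and $W'$, whenever $X\subseteq W$, $Y\subseteq W'$, $|X|\geq\eps|W|$ and $|Y|\geq\eps|W'|$. We use the multicolor form of Szemer\'edi's regularity lemma.

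\begin{theorem}[see~\cite{KS}]\label{thm:reg}
For every $\eps>0$ there is $M$ such that the vertex set of every $r$-colored graph on at least $M$ vertices can be split into $m$ parts, with $1/\eps\leq m\leq M$ and sizes differing by at most one, so that all but at most $\eps m^2$ pairs of parts are $\eps$-regular in every color.\qed
\end{theorem}

\begin{lemma}\label{lem:templates}
For every $0<\gamma<1$ and all large $n$ there is a family $\C$ of at most $\e^{\gamma n^2}$ valid templates on $[n]$ with the following property. Every valid coloring of a graph on $[n]$ violates some $L\in\C$ on at most $\gamma n^2$ edges.
\end{lemma}

\begin{proof}
Let $\beta=\gamma/(r+3)$ and $\eps=\beta^k$, and apply Theorem~\ref{thm:reg} to a valid coloring. If two parts are $\eps$-regular in every color, give each pair between them the list of colors that have density at least $2\beta$ there. Give all other pairs the empty list. A bad set would meet $k$ different parts, and Lemma~\ref{lem:embed} would produce a $K_k$ with at least $\ell$ colors. So the template is valid. It is violated on at most $(3\eps+r\beta)n^2\leq\gamma n^2$ edges, and at most $M^{n+1}2^{rM^2}$ templates arise in this way.
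\end{proof}

\subsection{Three elementary estimates}
The first is Hoeffding's lemma~\cite{Hoe} for a Bernoulli variable:
\begin{equation}\label{eq:hoeffding}
1-\theta+\theta\e^{-\lambda}\leq\e^{-\theta\lambda+\lambda^2/8}\qquad\text{for }0\leq\theta\leq1.
\end{equation}

\begin{fact}\label{fact:count}
Let $\eps>0$ be small in terms of $r$. Consider at most $M$ objects, each with at most $r^2$ possible values, where $a_x$ of the values of the object $x$ are allowed. Then the number of assignments in which at most $\eps M$ objects get a value that is not allowed is at most $\e^{\sqrt\eps M}\prod_x\max\{a_x,1\}$.
\end{fact}

\begin{proof}
There are at most $\sum_{i\leq\eps M}\binom Mi r^{2i}\leq(\e r^2/\eps)^{\eps M}\leq\e^{\sqrt\eps M}$ choices for the exceptional objects and their values.
\end{proof}

\begin{fact}\label{fact:frac}
If $u$ is a positive integer and $1/u\leq y<1$, then the fractional parts $\{iy\}$ satisfy $\sum_{i=1}^u\{iy\}\geq u/4$.
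\end{fact}

\begin{proof}
Let $a/c$, in lowest terms, be the largest fraction with denominator at most $u$ that does not exceed $y$. Then $0<a/c<1$, so $c\geq2$. For $i\leq u$ we have $\lfloor iy\rfloor\leq ia/c\leq iy$, and hence $\{iy\}\geq\{ia/c\}$. Write $u=qc+h$ with $q\geq1$ and $0\leq h<c$. Each of the first $q$ blocks of $c$ terms of $\sum_i\{ia/c\}$ sums to $(c-1)/2$, and each of the last $h$ terms is at least $1/c$. Therefore
\[
4\sum_{i=1}^u\{iy\}-u\geq q(c-2)-\frac hc(c-4)\geq0.\qedhere
\]
\end{proof}

\section{Stability}\label{sec:stability}

The aim of this section is to show that valid templates of nearly maximum weight are close to frames.

\begin{theorem}\label{thm:stability}
For every $\delta>0$ there are $\xi>0$ and $n_0$ such that the following holds. If $L$ is a valid template on $n>n_0$ vertices and $w(L)\geq(\alpha/2-\xi)n^2$, then there is a balanced frame $\F$ such that $L$ and $L_\F$ differ on at most $\delta n^2$ pairs.
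\end{theorem}

By~\eqref{eq:cost}, the average cost of a pair in such a template is at most about $1$. This motivates the next definition.

\begin{definition}[Cheap sequence]
A sequence $v_1,\dots,v_m$ of not necessarily distinct vertices of a template is \emph{cheap} if
\[
d(v_1v_{t+1})+\dots+d(v_tv_{t+1})\leq t\qquad\text{for all }1\leq t<m.
\]
It is \emph{strictly cheap} if all these inequalities are strict.
\end{definition}

In a cheap sequence of length $k$, the number of pairs of cost at least $D>0$ is at most
\begin{equation}\label{eq:N}
N(D)=\sum_{t=1}^{k-1}\Big\lfloor\frac tD\Big\rfloor=\sum_{i\geq1}\max\{k-\lceil iD\rceil,0\}.
\end{equation}
The two sums agree because both count the pairs $(i,t)$ of positive integers with $iD\leq t\leq k-1$. For an integer $p\in[k-1]$, the first sum counts the inner pairs when $k$ vertices are placed cyclically into $p$ classes. Thus
\begin{equation}\label{eq:Np}
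N(p)=\binom k2-t_p(k)=s_p+b+1.
\end{equation}
By~\eqref{eq:sigma} we have $N(p)\leq\sigma(p)+b+1$ at these integers. The key point is that the inequality persists between them, and is strict there.

\begin{lemma}\label{lem:key}
Let $D\geq1$ be a real number with $\sigma(D)\geq1$ and $N(D)\geq\sigma(D)+b+1$. Then $D\in P\setminus\{k-1\}$ and $N(D)=\sigma(D)+b+1$.
\end{lemma}

\begin{proof}
Write $j=\sigma(D)$. Since $N(D)\geq2$, we have $D\leq k-2$. If $D$ is an integer, the lemma follows from~\eqref{eq:sigma} and~\eqref{eq:Np}. Suppose for a contradiction that $D=p+x$ with $p$ an integer and $0<x<1$. Put
\[
u=\Big\lfloor\frac{k-1}D\Big\rfloor,\qquad A=\sum_{i=1}^u\lceil ix\rceil,\qquad B=\sum_{i=1}^u\lfloor i(1-x)\rfloor,\qquad C=A+B=\binom{u+1}2.
\]
By~\eqref{eq:N} we have $N(D)=\sum_{i=1}^u(k-ip)-A$. Keeping only the first $u$ terms of the second sum in~\eqref{eq:N}, we get $N(p)\geq N(D)+A$ and $N(p+1)\geq N(D)-B$. Hence, by~\eqref{eq:sigma} and~\eqref{eq:Np},
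\begin{equation}\label{eq:AB}
\sigma(p)\geq j+A\qquad\text{and}\qquad\sigma(p+1)\geq j-B.
\end{equation}

We first bound $\lambda$ from below. As $\sigma(p+1)<j$, we have $B>0$. This means that $u(1-x)\geq1$, and in particular $u\geq2$. Fact~\ref{fact:frac} gives $A-xC=\sum_{i=1}^u\{i(1-x)\}\geq u/4$, so $\theta=A/C$ satisfies $\theta-x\geq\frac1{2(u+1)}$. On the other hand, \eqref{eq:AB} and~\eqref{eq:hoeffding} yield
\[
\sigma(p)\e^{-\lambda x}=j=(1-\theta)(j+A)+\theta(j-B)\leq\sigma(p)\big(1-\theta+\theta\e^{-\lambda}\big)\leq\sigma(p)\e^{-\theta\lambda+\lambda^2/8}.
\]
Thus $\theta-x\leq\lambda/8$, and so $\lambda\geq4/(u+1)$.

Next let $z=k-1-D$. Since $k-1\geq uD>u$, we have $k-1\geq u+1$ and
\begin{equation}\label{eq:z}
z\geq(k-1)\Big(1-\frac1u\Big)\geq\frac{u^2-1}u\geq u-1.
\end{equation}
From $\sigma(k-1)\geq1$ we obtain
\begin{equation}\label{eq:jlow}
\log j\geq\lambda z\geq\frac{4z}{u+1}.
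\end{equation}
Moreover, $(u+1)D>k-1$ gives $uD>z$, so that
\begin{equation}\label{eq:jup}
j\leq N(D)-1\leq\sum_{i=1}^u(k-iD)-1=u-1+uz-\binom u2D<u-1+\frac{u+1}2z\leq\frac{u+3}2z.
\end{equation}
Dividing~\eqref{eq:jup} by~\eqref{eq:jlow} we arrive at
\begin{equation}\label{eq:contra}
\frac j{\log j}<\frac{(u+1)(u+3)}8.
\end{equation}
We show that~\eqref{eq:contra} is false, using that $j/\log j$ is increasing for $\log j\geq1$.

By~\eqref{eq:z} and~\eqref{eq:jlow} we have $\log j\geq4(u-1)/u$. For $u=2,3,4,5,6$ the left side of~\eqref{eq:contra} is therefore larger than $3.6$, $5.3$, $6.6$, $7.6$, $8.4$, while the right side equals $15/8$, $3$, $35/8$, $6$, $63/8$.

Now let $u\geq7$. Then $z\geq u-1\geq6$, and~\eqref{eq:jlow} and~\eqref{eq:jup} give
\[
\lambda<\frac1z\log\frac{z(z+4)}2\leq\frac{\log30}6<0.6.
\]
Since $\e^t-1\leq\frac75t$ on $[0,0.6]$, the first inequality in~\eqref{eq:AB} gives $xC\leq A\leq j(\e^{\lambda x}-1)\leq\frac75j\lambda x$. By~\eqref{eq:jup} and~\eqref{eq:jlow} it follows that $C<\frac7{10}(u+3)\log j$, that is,
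\[
\log j>\frac{5u(u+1)}{7(u+3)}\geq\frac{4u}7.
\]
So the left side of~\eqref{eq:contra} exceeds $7\e^{4u/7}/(4u)$. For $u=7$ this is more than $13$, while the right side is $10$. Increasing $u$ by one multiplies the former by more than $1.5$ and the latter by less than $1.3$. Hence~\eqref{eq:contra} fails for every $u\geq7$ as well.
\end{proof}

\begin{lemma}\label{lem:type}
For every cheap sequence $v_1,\dots,v_k$ in a valid template there is $q\in P$, called a \emph{type} of the sequence, with the following properties.
\begin{itemize}
\item[(a)] For each $t\in[k-1]$, exactly $\lfloor t/q\rfloor$ of the pairs $v_1v_{t+1},\dots,v_tv_{t+1}$ have cost at least $q$.
\item[(b)] One of the pairs $v_1v_{q+1},\dots,v_qv_{q+1}$ has cost $q$ and the others have cost $0$. If $q=k-1$, then the pair of cost $q$ has an empty list.
\end{itemize}
In particular, a valid template has no strictly cheap sequence of length $k$.
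\end{lemma}

\begin{proof}
Suppose first that some pair $v_iv_{t+1}$ with $i\leq t$ has an empty list. Its cost is at least $k-1$ and at most $t$. So $t=k-1$ and $d(\emptyset)=k-1$. Then $k-1\in P$, and $q=k-1$ satisfies (a) and (b).

Otherwise the vertices are distinct and their lists are nonempty. Order these lists so that $|A_1|\leq\dots\leq|A_{b+\ell}|$. If $|A_{b+i}|\geq i$ for all $i\in[\ell]$, we could greedily pick distinct colors from the last $\ell$ lists, and the set would be bad. Hence $j=|A_{b+i}|\leq i-1$ for some $i\in[\ell]$. Let $D=d(A_{b+i})$. Then $\sigma(D)=j\geq1$, and $D\geq1$ because $j\leq\ell-1=s_1\leq\sigma(1)$. The number of pairs of cost at least $D$ is at least $b+i\geq j+b+1$ and at most $N(D)$. By Lemma~\ref{lem:key}, $q=D$ lies in $P\setminus\{k-1\}$ and this number equals $N(q)$. So each of the bounds $\lfloor t/q\rfloor$ in~\eqref{eq:N} is attained, which is (a). Part (b) follows from (a) with $t=q$, as these $q$ pairs have total cost at most $q$.
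\end{proof}

Costs only record the sizes of the lists. The next lemma identifies the lists themselves.

\begin{lemma}\label{lem:equal}
Let $p\in P\setminus\{k-1\}$, and let $L$ be a valid template whose vertex set is split into $p$ classes of size at least $k$. If all crossing pairs have cost $0$ and all inner pairs have cost $p$, then all inner pairs have the same list.
\end{lemma}

\begin{proof}
Inner lists have size $s_p$. Consider a $k$-set that meets the classes as equally as possible. By~\eqref{eq:Np} it has at least $s_p+1$ inner pairs. Suppose that two of them, $e$ and $f$, have different lists. Give $e$ a color from $L(e)\setminus L(f)$, then greedily give new colors to $s_p-1$ inner pairs other than $e$ and $f$, and then give a new color to $f$. The last step is possible since at most $s_p-1$ colors of $L(f)$ have been used. As $r\geq\ell$, the $t_p(k)$ crossing pairs can also receive new colors. This yields $\ell$ colors, a contradiction.

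So inner lists agree within each such $k$-set. If $p=1$, any two intersecting pairs lie in such a set. If $2\leq p\leq k-2$, then $T_p(k)$ has two classes of size at least two, so any two inner pairs from different classes lie in such a set. The lemma follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
It suffices to take a sequence of valid templates $L$ on sets $V$ of size $n\to\infty$ with $w(L)\geq\alpha n^2/2-o(n^2)$, and to find balanced frames whose templates differ from them on $o(n^2)$ pairs. All error terms below are uniform over the vertices.

For $X\subseteq V$ let $\Psi(X)=\sum_{e\in\binom X2}(d(e)-1)$. By~\eqref{eq:cost} we have $\Psi(V)\leq\zeta n^2$ for some $\zeta=o(1)$, and we may take $\zeta\geq1/n$. Every nonempty $X$ contains a vertex $v$ with $\sum_{x\in X}d(vx)\geq|X|$. Otherwise, by averaging, each strictly cheap sequence in $X$ could be extended by a vertex of $X$, contrary to Lemma~\ref{lem:type}. Removing such vertices one at a time shows that $\Psi(X)\geq-d(\emptyset)|X|$ for every $X$.

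Starting from $X=V$, delete a vertex whenever this lowers $\Psi(X)$ by more than $\sqrt\zeta\,n$. By the two bounds on $\Psi$, the process stops after $o(n)$ steps. The deleted vertices lie in $o(n^2)$ pairs, so we may discard them and assume that
\begin{equation}\label{eq:degree}
\sum_{x\in V}d(vx)\leq n+o(n)\qquad\text{for every }v\in V.
\end{equation}

Let $v_1,\dots,v_p$ be a strictly cheap sequence of maximum length, so $1\leq p\leq k-1$. By maximality, $\sum_{i=1}^pd(v_ix)\geq p$ for every $x\in V$. This sum takes finitely many values, and its average is at most $p+o(1)$ by~\eqref{eq:degree}. Hence the set
\[
U=\Big\{x\in V\colon\sum_{i=1}^pd(v_ix)=p\Big\}
\]
has $n-o(n)$ elements.

\begin{claim}\label{cl:classes}
We have $p\in P$. For every $x\in U$, one of the pairs $v_1x,\dots,v_px$ has cost $p$ and the others have cost $0$.
\end{claim}

\begin{proof}
Given any $t<k$ vertices, \eqref{eq:degree} and averaging provide a vertex of $U$ whose pairs with them have total cost at most $t+o(1)$, and hence at most $t$ for large $n$. So we can set $v_{p+1}=x$ and continue to a cheap sequence $v_1,\dots,v_k$ with $v_{p+1},\dots,v_k\in U$. Let $q$ be a type of it. Lemma~\ref{lem:type}(b) shows that $q\geq p$, as $v_1,\dots,v_p$ is strictly cheap. If $q>p$, it also shows that $\sum_{i=1}^pd(v_iv_{q+1})\in\{0,q\}$, which contradicts $v_{q+1}\in U$. Thus $q=p$, and the claim is Lemma~\ref{lem:type}(b).
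\end{proof}

Let $U_i=\{x\in U\colon d(v_ix)=p\}$. These sets partition $U$. Applying~\eqref{eq:degree} to $v_i$ gives $|U_i|\leq n/p+o(n)$, so in fact $|U_i|=n/p+o(n)$ for all $i$. Call a pair in $U$ \emph{correct} if it is inner of cost $p$ or crossing of cost $0$.

\begin{claim}\label{cl:correct}
Every vertex of $U$ lies in $o(n)$ pairs that are not correct.
\end{claim}

\begin{proof}
Let $x\in U_i$. Since $d(v_hx)=0$ for $h\neq i$, replacing $v_i$ by $x$ gives another strictly cheap sequence of maximum length. The total cost from $y\in U_i$ to this sequence is $d(xy)$, so $d(xy)\geq p$. Thus $U_i$ alone contributes at least $p|U_i|=n-o(n)$ to the sum~\eqref{eq:degree} for $x$. It follows that only $o(n)$ vertices $y\in U_i$ have $d(xy)>p$, and only $o(n)$ vertices $y\notin U_i$ have $d(xy)>0$.
\end{proof}

Suppose that $p=k-1$, and let $e$ be an inner pair. By Claim~\ref{cl:correct} we can add one vertex from each of the other $k-2$ classes so that all crossing pairs of the resulting $k$-set have list $[r]$. This set is not bad, so $L(e)=\emptyset$. In this case let $S=\emptyset$.

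Suppose that $p\leq k-2$, and let $e$ and $f$ be correct inner pairs. By Claim~\ref{cl:correct} we can greedily choose a set $Y$, with $k$ vertices in each class, such that all pairs in $Y\cup e$ and all pairs in $Y\cup f$ are correct. Applying Lemma~\ref{lem:equal} to both sets gives $L(e)=L(f)$. In this case let $S$ be the common list of the correct inner pairs.

In both cases $L$ agrees with the template of $(U_1,\dots,U_p;S)$ on all correct pairs. Adding the remaining $o(n)$ vertices and moving $o(n)$ others yields the required balanced frame.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:count}}\label{sec:exact}

We first bound the number of valid colorings that are not standard, and then count the standard ones.

\begin{lemma}\label{lem:nonstandard}
There are $\gamma,\kappa>0$ such that, for large $n$, every $n$-vertex graph $G$ has at most
\begin{equation}\label{eq:nonstandard}
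\e^{(\alpha/2-\gamma)n^2}+\e^{(\alpha-\kappa)n}\rho(n-1)+\e^{(2\alpha-\kappa)n}\rho(n-2)
\end{equation}
valid colorings that are not standard.
\end{lemma}

\begin{proof}
By~\eqref{eq:cost} and finiteness, we can fix $0<\kappa\leq1/(2kr^2)$ such that, for all $p\in P$ and all lists $A_1,\dots,A_p$,
\begin{equation}\label{eq:kappa}
\sum_{i=1}^pd(A_i)>p\qquad\text{implies}\qquad\frac1p\sum_{i=1}^p\log\|A_i\|\leq\alpha-2\kappa.
\end{equation}
Choose positive constants $\beta,\mu,\eta,\delta,\xi,\gamma$ in this order, each sufficiently small in terms of $\kappa$ and the earlier ones. In particular, Theorem~\ref{thm:stability} holds for $\delta$ and $\xi$. Let $G$ be a graph on $[n]$.

For a balanced frame $\F=(V_1,\dots,V_p;S)$ write $A_{ii}=S$, and $A_{ij}=[r]$ for $i\neq j$. A coloring $\phi$ of $G$ \emph{fits} $\F$ if the following hold.
\begin{itemize}
\item[(F1)] $\phi$ violates $L_\F$ on at most $2\delta n^2$ edges.
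\item[(F2)] For all $i,j\in[p]$, possibly equal, all $c\in A_{ij}$, and all disjoint $X\subseteq V_i$ and $Y\subseteq V_j$ of size at least $\eta n$, at least $\beta|X||Y|$ edges between $X$ and $Y$ have color $c$.
\end{itemize}

\begin{claim}\label{cl:fit}
At most $\e^{(\alpha/2-\gamma)n^2}$ valid colorings of $G$ fit no balanced frame.
\end{claim}

\begin{proof}
Assign to each valid coloring a template $L\in\C$ as in Lemma~\ref{lem:templates}. By Fact~\ref{fact:count}, the templates with $w(L)<(\alpha/2-\xi)n^2$ account for at most $\exp((\alpha/2-\xi+\gamma+\sqrt\gamma)n^2)$ colorings. By Theorem~\ref{thm:stability}, every other valid coloring satisfies (F1) for some balanced frame.

We count the colorings that satisfy (F1) but not (F2). There are $\e^{O(n)}$ choices for $\F$ and for $X$, $Y$ and $c$ witnessing the failure. At most $\beta|X||Y|+2\delta n^2\leq2\beta|X||Y|$ edges between $X$ and $Y$ have a color outside $A_{ij}\setminus\{c\}$. Since $|A_{ij}|\geq2$, deleting $c$ from the lists between $X$ and $Y$ lowers $w(L_\F)$ by at least $|X||Y|/r$. Applying Fact~\ref{fact:count} to the edges between $X$ and $Y$, and separately to all other edges, we get at most
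\[
\exp\Big(w(L_\F)+\sqrt{2\delta}\,n^2-\Big(\frac1r-\sqrt{2\beta}\Big)|X||Y|\Big)\leq\exp\Big(\Big(\frac\alpha2-\frac{\eta^2}{2r}\Big)n^2\Big)
\]
colorings for each choice. The claim follows.
\end{proof}

Let $\phi$ fit $\F$. For a vertex $v$ let $L_i(v)$ be the set of colors that appear on at least $\mu n$ edges from $v$ to $V_i$. We say that $v$ \emph{imitates} $V_i$ if $L_j(v)=A_{ij}$ for all $j\in[p]$. A vertex $v$ is \emph{light} if $\sum_id(L_i(v))>p$. A pair $uv$ is \emph{light} if $u$ and $v$ imitate the same class $V_i$ and, for some $j\in[p]$ and $c,c'\in A_{ij}$, fewer than $\mu n$ vertices of $V_j$ are joined to $u$ in color $c$ and to $v$ in color $c'$.

\begin{claim}\label{cl:standard}
If a valid coloring $\phi$ fits $\F$ and has neither a light vertex nor a light pair, then $\phi$ is standard.
\end{claim}

\begin{proof}
We first show that every vertex $v$ imitates some class. Take disjoint sets $Y_1,\dots,Y_p$ of $k$ new vertices each. Define a template $L^*$ on $\{v\}\cup Y_1\cup\dots\cup Y_p$ by $L^*(yy')=A_{ij}$ and $L^*(vy)=L_i(v)$ for distinct $y\in Y_i$ and $y'\in Y_j$.

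This template is valid. Indeed, a bad set must contain $v$, since frames give valid templates. Fix a choice of colors showing that it is bad. For each of its other vertices $y\in Y_i$, take a set $W_y\subseteq V_i$ of $\lfloor\mu n/k\rfloor$ vertices joined to $v$ in the color chosen for $vy$. These sets can be taken pairwise disjoint. As $\beta^k|W_y|\geq\eta n$, property (F2) and Lemma~\ref{lem:embed} give a $K_k$ in $G$ with the chosen colors, which is impossible.

Label the classes so that $d(L_1(v))\leq\dots\leq d(L_p(v))$. Since $v$ is not light, the first $a$ of these costs sum to at most $a$, for every $a\leq p$. Choose distinct vertices $y_1,\dots,y_{k-1}$ cyclically from $Y_1,\dots,Y_p$, starting with $Y_1$. The pairs from $y_{t+1}$ to its predecessors have total cost $p\lfloor t/p\rfloor\leq t$, and the pairs $vy_1,\dots,vy_{k-1}$ have total cost at most $k-1$. So $y_1,\dots,y_{k-1},v$ is cheap. Let $q$ be a type of it.

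If $q\leq k-2$, then some pair $y_ty_{q+1}$ has cost $q$, so $q=p$. If $q=k-1$, then some $L_i(v)$ has cost $k-1$; as $v$ is not light, this forces $p=k-1=q$. Now Lemma~\ref{lem:type}(a) with $t=k-1$ shows that some $L_i(v)$ has cost at least $p$. Hence its cost is exactly $p$, and $L_j(v)=[r]$ for $j\neq i$. If $p=k-1$, then $L_i(v)=\emptyset=S$ by Lemma~\ref{lem:type}(b). If $p\leq k-2$, we add $v$ to $Y_i$ and obtain $L_i(v)=S$ from Lemma~\ref{lem:equal}. Thus $v$ imitates $V_i$.

Let $V_i'$ be the set of vertices that imitate $V_i$. It remains to show that every edge inside a set $V_i'$ has its color in $S$. Suppose that $uv$ is such an edge and $\phi(uv)\notin S$. Split the vertices of an abstract $K_k$ into $p$ classes as equally as possible, so that the $i$th class contains at least two vertices, and identify two of them with $u$ and $v$. Give $uv$ the color $\phi(uv)$. If $p\leq k-2$, there are at least $s_p$ further inner edges. Color them from $S$, using all of $S$, and give $t_p(k)$ new colors to the crossing edges. If $p=k-1$, there is no further inner edge, and we use $\ell-1$ new colors on the crossing edges. In both cases $\ell$ colors appear.

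The pair $uv$ is not light. So for each vertex $y\notin\{u,v\}$ in the $j$th class, at least $\mu n$ vertices of $V_j$ are joined to $u$ and $v$ in the colors prescribed for $y$. As before, (F2) and Lemma~\ref{lem:embed} embed this colored $K_k$ in $G$, a contradiction.
\end{proof}

\begin{claim}\label{cl:light}
At most $\e^{(\alpha-\kappa)n}\rho(n-1)$ valid colorings of $G$ fit a balanced frame for which they have a light vertex. At most $\e^{(2\alpha-\kappa)n}\rho(n-2)$ fit one for which they have a light pair.
\end{claim}

\begin{proof}
Fix the set $Q$ of one or two vertices that is to be light, and a valid coloring $\psi$ of $G-Q$. There are at most $n^2\rho(n-|Q|)$ choices.

We first show that at most $\e^{\mu n}$ frames are fitted by extensions of $\psi$. Let extensions $\phi$ and $\phi'$ fit $\F$ and $\F'$, and let $c$ be a color outside the inner list of $\F'$. Suppose that a class of $\F'$ has at least $\eta n$ vertices in each of two classes of $\F$. By (F2) for $\phi$, this class contains at least $\beta\eta^2n^2-2n>2\delta n^2$ edges to which $\psi$ gives color $c$. This contradicts (F1) for $\phi'$. So each class of $\F'$ lies in a single class of $\F$, apart from at most $k\eta n$ vertices. For one fixed $\F'$, this leaves $O\big(\sum_{i\leq k^2\eta n}\binom nik^i\big)\leq\e^{\mu n}$ possibilities for $\F$. Fix one of them.

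Let $Q=\{v\}$. There are $O(1)$ choices for the lists $L_i(v)$, and at most $kr\mu n$ edges at $v$ have a color outside the corresponding list. By Fact~\ref{fact:count} and~\eqref{eq:kappa}, the edges at $v$ can be colored in at most $\exp\big((\alpha-2\kappa+\sqrt{kr\mu})n+O(1)\big)$ ways.

Let $Q=\{u,v\}$, and fix $i$, $j$, $c$ and $c'$ as in the definition of a light pair. The value of a vertex $x\in V_h\setminus Q$ is the coloring of the edges of $G$ between $x$ and $Q$. We allow the values that use only colors of $A_{ih}$, except that for $h=j$ we do not allow $(\phi(ux),\phi(vx))=(c,c')$. At most $3kr\mu n$ vertices take a value that is not allowed. A vertex of $V_h$ has at most $\|A_{ih}\|^2$ allowed values. A vertex of $V_j$ has at most $|A_{ij}|^2-1$, and this remains true if it has fewer than two neighbors in $Q$, because $|A_{ij}|\geq2$. Recall that $\frac1p\sum_h\log\|A_{ih}\|=\alpha$. By Fact~\ref{fact:count}, the edges meeting $Q$ can be colored in at most
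\[
\exp\Big(\Big(2\alpha-\frac1{kr^2}+\sqrt{3kr\mu}\Big)n+O(1)\Big)
\]
ways. Multiplying the numbers of choices proves both bounds.
\end{proof}

The lemma follows from Claims~\ref{cl:fit}, \ref{cl:standard} and~\ref{cl:light}.
\end{proof}

Write $Z(n)=\sum_{p\in P\setminus\{k-1\}}Z_p(n)$, which is $0$ if $P=\{k-1\}$.

\begin{lemma}\label{lem:Z}
The graph $K_n$ has $(1+o(1))Z(n)$ standard colorings. For $p\in P\setminus\{k-1\}$,
\begin{equation}\label{eq:Zp}
Z_p(n)=\Theta\Big(\e^{\alpha n^2/2}\big(p/\sqrt{s_p}\big)^n\,n^{-(p-1)/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $n\geq k$, a frame with $k-1$ classes gives no coloring of $K_n$. Let $p\in P\setminus\{k-1\}$. The number $p!Z_p(n)$ counts the pairs $(\F,\phi)$ in which $\F$ is a frame with $p$ classes and $\phi$ is a coloring of $K_n$ that never violates $L_\F$. If the class sizes are $n/p+a_i$, then $\log(r/s_p)=\lambda p$ shows that $\F$ lies in exactly
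\[
\e^{\alpha n^2/2}\,s_p^{-n/2}\exp\Big(-\frac{\lambda p}2\sum_ia_i^2\Big)
\]
pairs. The sum of the last factor over all size vectors is bounded. The multinomial coefficient is largest for balanced sizes, where it is $\Theta(p^nn^{-(p-1)/2})$. This proves~\eqref{eq:Zp}, and it shows that all but a proportion $o(1)$ of the pairs have $\max_i|a_i|\leq\log n$.

Fix such a frame, choose $\phi$ uniformly at random, and let $\tau=s_p/r<1$. By Chernoff's inequality, the following hold with probability $1-o(1)$.
\begin{itemize}
\item The colors used on more than $\binom n2/r$ edges are exactly those of $S$.
\item For all $u\neq v$, the number of vertices $x$ with $\phi(ux),\phi(vx)\in S$ is within $n^{2/3}$ of $(1+(p-1)\tau^2)n/p$ if $uv$ is inner, and of $(2\tau+(p-2)\tau^2)n/p$ if $uv$ is crossing.
\end{itemize}
The last two quantities differ by $(1-\tau)^2n/p$. So, among pairs with these properties, $\phi$ determines $S$, then $p$ (the numbers $s_p$ are distinct), and then the partition up to the $p!$ orderings of its classes. These pairs therefore yield $(1-o(1))Z(n)$ different colorings, and the other pairs yield $o(Z(n))$.
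\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:count}]
Let $g(n)=\max\{Z(n),r^{\ex(n,K_k)}\}$. The graphs $K_n$ and $T_{k-1}(n)$ show that $\rho(n)\geq(1-o(1))g(n)$. If $k-1\in P$, then $\alpha=\frac{k-2}{k-1}\log r$ and $r^{\ex(n,K_k)}=\Theta(\e^{\alpha n^2/2})$. If $k-1\notin P$, then $\alpha>\frac{k-2}{k-1}\log r$ and $r^{\ex(n,K_k)}=o(Z(n))$. In either case~\eqref{eq:Zp} gives $g(n)=\Theta(\e^{\alpha n^2/2}a^nn^{-c})$ for some constants $a>0$ and $c\geq0$. Consequently,
\begin{equation}\label{eq:g}
\e^{\alpha n}g(n-1)=O(g(n)),\qquad \e^{2\alpha n}g(n-2)=O(g(n)),\qquad \e^{(\alpha/2-\gamma)n^2}=o(g(n)).
\end{equation}

Let $G$ be an $n$-vertex graph other than $K_n$ and $T_{k-1}(n)$. If $G$ is $(k-1)$-partite, it has at most $r^{\ex(n,K_k)-1}\leq g(n)/2$ colorings. Otherwise each standard coloring of $G$ comes from a frame with at most $k-2$ classes. All lists of such a frame have at least two colors, so the coloring extends to a standard coloring of $K_n$ in at least two ways. By Lemma~\ref{lem:Z}, in both cases $G$ has at most $(1/2+o(1))g(n)$ standard colorings. The graphs $K_n$ and $T_{k-1}(n)$ have at most $(1+o(1))g(n)$.

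By Lemma~\ref{lem:nonstandard} and~\eqref{eq:g}, the ratio $f(n)=\rho(n)/g(n)$ thus satisfies
\[
f(n)\leq1+o(1)+O(\e^{-\kappa n})\big(f(n-1)+f(n-2)\big).
\]
So $f$ is bounded, and hence~\eqref{eq:nonstandard} is $o(g(n))$. We conclude that no graph other than $K_n$ and $T_{k-1}(n)$ is extremal for large $n$, and that
\[
\rho(K_n)=Z(n)+o(g(n)),\qquad\rho(T_{k-1}(n))=r^{\ex(n,K_k)}.
\]
If $Z(n)/r^{\ex(n,K_k)}\to0$, then $T_{k-1}(n)$ is the only extremal graph. If $Z(n)/r^{\ex(n,K_k)}\to\infty$, then $K_n$ is the only extremal graph, $\rho(n)=(1+o(1))Z(n)$, and almost all valid colorings of $K_n$ are standard.

It remains to see that one of these always happens, and which. For $p\leq k-2$ with $s_p\geq1$, the inequality $\frac1p\log(r/s_p)\leq\frac1{k-1}\log r$ is equivalent to $r\leq s_p^{(k-1)/(k-1-p)}$, and the cases of equality correspond. So if $r>R(k,\ell)$, then $P=\{k-1\}$ and $Z(n)=0$. If $r<R(k,\ell)$, then $k-1\notin P$ and the ratio tends to infinity. If $r=R(k,\ell)$, then $P$ consists of $k-1$ and the maximizers in~\eqref{eq:R}, and each maximizer $p$ satisfies
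\[
\frac{Z_p(n)}{r^{\ex(n,K_k)}}=\Theta\Big(\big(p/\sqrt{s_p}\big)^n\,n^{-(p-1)/2}\Big).
\]
This tends to infinity if $p^2>s_p$. Otherwise it tends to zero, since $p^2=s_p\geq2$ forces $p\geq2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:rainbow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:general} with $\ell=\binom k2$. For $1\leq p\leq k-2$ write $z=k-1-p$. By~\eqref{eq:N} and~\eqref{eq:Np},
\[
s_p=\sum_{i\geq0}\max\{z+1-ip,0\}-1,
\]
and $R(k,\ell)$ is the $(k-1)$th power of $\max_ps_p^{1/z}$. If $p\geq k/2$, then $s_p=z$, so $s_p^{1/z}\leq3^{1/3}<1.45$, with equality in the first inequality for $z=3$.

Let $k\geq15$. Then $p=k-4$ gives the value $3^{1/3}$. We check that $s_p<3^{z/3}$ whenever $p<k/2$, in which case $z\geq7$.
\begin{itemize}
\item If $p=1$, this reads $\binom k2-1<3^{(k-2)/3}$. It holds for $k=15$, as $104<3^{13/3}$, and follows for larger $k$ by induction.
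\item If $p\geq2$ and $z\geq10$, then $s_p\leq(z+2)^2/4-1<3^{z/3}$, again by induction, starting from $35<3^{10/3}$.
\item If $7\leq z\leq9$, then $p\geq5$ and $s_p\leq2z-4<3^{z/3}$.
\end{itemize}
So $R(k,\ell)=3^{(k-1)/3}$. The maximizer $p=k-4$ has $p^2>3=s_p$, and therefore $T_{k-1}(n)$ is the extremal graph exactly when $r>3^{(k-1)/3}$.

Let $k\leq14$. We claim that $p=1$ is the only maximizer. For $k=3$ there is no other value of $p$, and for $k=4$ we have $s_1=5$ and $s_2=1$. For $5\leq k\leq14$, the following table shows that $s_1^{1/(k-2)}$ exceeds both $3^{1/3}$ and every $s_p^{1/z}$ with $2\leq p<k/2$.
\[
\begin{array}{c|l|c|c}
k & s_p\text{ for }2\leq p<k/2 & \text{upper bound on these }s_p^{1/z} & \text{lower bound on }s_1^{1/(k-2)}\\ \hline
5 & 3 & 1.74 & 2.08\\
6 & 5 & 1.71 & 1.93\\
7 & 8,\ 4 & 1.69 & 1.82\\
8 & 11,\ 6 & 1.62 & 1.73\\
9 & 15,\ 8,\ 5 & 1.58 & 1.66\\
10 & 19,\ 11,\ 7 & 1.53 & 1.60\\
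11 & 24,\ 14,\ 9,\ 6 & 1.49 & 1.55\\
12 & 29,\ 17,\ 11,\ 8 & 1.46 & 1.51\\
13 & 35,\ 21,\ 14,\ 10,\ 7 & 1.43 & 1.48\\
14 & 41,\ 25,\ 17,\ 12,\ 9 & 1.41 & 1.45
\end{array}
\]
So $R(k,\ell)=\big(\binom k2-1\big)^{(k-1)/(k-2)}$. The only maximizer has $p^2=1<s_1$, and therefore $T_{k-1}(n)$ is the extremal graph exactly when $r\geq R(k,\ell)$.

In both ranges of $k$ the condition obtained is $r\geq r_0(k)$. For all other $r$, Theorem~\ref{thm:general} gives $K_n$.
\end{proof}

\end{document}
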